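# Exact Fisher information limits of post-selected precision measurements using lossy optical coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical coherent state coupled to a post-selected qubit is known to outperform conventional measurement of the coupling strength $\lambda$ when no photon is lost. We solve the problem with photon loss before, during and after the interaction. The largest Fisher information per photon is obtained in closed form for the post-selection scheme, for all strategies using classical light, and for all strategies using arbitrary light. At weak coupling, post-selection with a coherent state exceeds the quantum limit of conventional measurement by a factor growing as $1/\lambda^2$. For cavity decay, it then comes within a factor $4e$ of the best that nonclassical light, entanglement and error correction can achieve. We also determine the optimal worst-case error of classical light up to universal constants. A mixture of coherent states attains this error, and it shows Heisenberg scaling in the total photon number up to a crossover set by the loss.

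## I. Introduction

Quantum weak values [1] led to weak-value amplification (WVA), in which a meter is read after post-selecting the system to which it was coupled. Post-selection cannot increase the Fisher information (FI) of the joint state [2,3]. It can, however, give practical access to information that a conventional measurement misses.

This happens when the meter is a coherent state coupled dispersively to a qubit. Without loss, the quantum Fisher information (QFI) of the joint state is $4\bar n^2+4\bar n$ for mean photon number $\bar n$ [3,4]. Heisenberg scaling in $\bar n$ has been observed with both mixed and pure meters [5,6]. Liu, Qin and Li [7] showed by numerical examples that the post-selected meter alone can exceed the conventional value $4\bar n$. They also found that mixtures can outperform pure coherent states, and reported "super-Heisenberg" scaling. Nonlinear couplings were considered in Ref. [8].

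These scalings refer to a single lossless run. In practice each lost photon dephases the qubit [9], and the cost of an experiment is the photon number summed over all runs. Vinod, Luo and Yu [10] recently compared selected probes for the lossy dispersive coupling. Chen and Jing [11] found numerically that loss limits the range of Heisenberg scaling in a related qubit-assisted protocol. To our knowledge, the optimum has not been determined. How much of the advantage survives loss, and how much more could quantum resources provide?

In this work we answer both questions for an arbitrary loss profile. The first result is the exact FI per photon of the post-selection scheme, Eq. (7). The second is the exact optimum over all adaptive strategies, for classical light in Eq. (10) and for arbitrary light in Eq. (11). The third is the worst-case error at finite photon number, Eq. (16).

Our upper bounds on the FI use the purification method [12–14]. For finite-dimensional channels, Zhou and Jiang [15] showed that such bounds are asymptotically attainable per channel use. Here the resource is instead the photon number, the light may be restricted to be classical, and we carry out the optimization explicitly. The use of spin squeezing against dephasing comes from Refs. [16,17], and the multiscale estimator is adapted from Ref. [18].

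## II. Quantum Fisher Information in the Lossy WVA Measurement

Consider a qubit with $\hat\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$, whose eigenvalue we denote by $s=\pm1$. It couples to a meter pulse through $U=e^{i\lambda\hat\sigma_z\hat n}$.

Let $\tau\in[0,1]$ be the elapsed fraction of the interaction. A photon is lost at $\tau$ with probability $\nu(d\tau)$ and survives with probability $\eta$, so that $\ell\equiv\int\nu(d\tau)=1-\eta$. The profile $\nu$ is known and independent of $\lambda$. Cavity decay gives $\nu(d\tau)=\kappa e^{-\kappa\tau}d\tau$. Input loss and detector inefficiency add point masses at $\tau=0$ and $\tau=1$.

For each $s$, the evolution maps the input mode onto the normalized mode

$$u_s=\sqrt\eta\,e^{is\lambda}\oplus\chi_s,\qquad \chi_s(\tau)=e^{is\lambda\tau}\in L^2(\nu),\tag{1}$$

whose second component is inaccessible. With primes denoting $d/d\lambda$, we introduce

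$$G=\langle\chi_-|\chi_+\rangle=\int e^{2i\lambda\tau}\nu(d\tau),\qquad \Gamma=\ell-{\rm Re}\,G,\qquad \omega=2\eta+{\rm Im}\,G'.\tag{2}$$

In Secs. II and III we assume $0<\eta<1$, $0<\lambda<\pi$ and $\Gamma>0$. As usual for the FI, the settings may be tuned to a working point $\lambda_0$, where derivatives are evaluated.

Let the meter be $|\alpha\rangle$, with $\alpha=\sqrt{\bar n}$, and let the qubit have polar angle $\theta_i$. Tracing out the lost light multiplies the qubit coherence by $e^{\bar n(G-\ell)}$. We fix the phases of the transmitted states as

$$|\Phi_s\rangle=e^{-is\eta\bar n(\lambda-\lambda_0+\frac12\sin2\lambda_0)}\,|\sqrt\eta\,\alpha e^{is\lambda}\rangle .$$

Then $|\Phi_s'\rangle=is(\hat n-\eta\bar n)|\Phi_s\rangle$ is orthogonal to $|\Phi_s\rangle$ and has squared norm $\eta\bar n$. The joint state is $\rho=W\rho_qW^\dagger$, where $W|s\rangle=|s\rangle|\Phi_s\rangle$. Here $\rho_q$ is the initial qubit state with its element $\rho_{eg}$ multiplied by $ve^{i\vartheta}$, where

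$$v=e^{-\bar n\Gamma},\qquad \vartheta'=\bar n\omega .\tag{3}$$

Let $L_q$ be the symmetric logarithmic derivative (SLD) of $\rho_q$. Differentiating $\rho$ shows that any Hermitian $L$ satisfying

$$LW=WL_q+2W'\tag{4}$$

is an SLD of $\rho$. Since $W^\dagger W'=0$, the QFI is ${\rm Tr}\,\rho_qL_q^2+4\eta\bar n$. A qubit with Bloch vector $\mathbf r$ has QFI $|\mathbf r'|^2+(\mathbf r\cdot\mathbf r')^2/(1-r^2)$. We thus obtain

$$Q=4\eta\bar n+\sin^2\theta_i\;\bar n^2v^2\left[\omega^2+\frac{\Gamma'^2}{1-v^2}\right].\tag{5}$$

The best choice is $\theta_i=\pi/2$. Without loss, Eq. (5) reduces to the result of Ref. [3].

We now show that post-selection followed by a measurement of the meter extracts all of $Q$. For $\theta_i=\pi/2$, both $\mathbf r$ and $\mathbf r'$ are equatorial. Hence $L_q=l_0+l_1\sigma_\phi$ for some real $l_0,l_1,\phi$, where $\sigma_\phi=e^{i\phi}|e\rangle\langle g|+{\rm H.c.}$

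Let $\Pi$ be the photon-number parity displaced to the point $\sqrt\eta\,\alpha\cos\lambda_0$. At the working point $\Pi|\Phi_s\rangle=|\Phi_{-s}\rangle$, so that $(\sigma_\phi\otimes\Pi)W=W\sigma_\phi$. Next, define $A$ on the two linearly independent states $|\Phi_\pm\rangle$ by $A|\Phi_s\rangle=l_0|\Phi_s\rangle+2|\Phi_s'\rangle$. We have $\langle\Phi_s|\Phi_s'\rangle=0$ and

$$\langle\Phi_-|\Phi_+'\rangle=i\langle\Phi_-|(\hat n-\eta\bar n)|\Phi_+\rangle=\langle\Phi_-'|\Phi_+\rangle .$$

Therefore $A$ extends to a Hermitian operator on the meter, and Eq. (4) is solved by

$$L=1\otimes A+l_1\,\sigma_\phi\otimes\Pi .\tag{6}$$

This SLD can be measured in two steps. One post-selects on $|\psi_f\rangle=(|g\rangle+e^{i\phi}|e\rangle)/\sqrt2$. One then measures $A+l_1\Pi$ if the run is accepted and $A-l_1\Pi$ if it is rejected. The FI equals $Q$.

A simpler readout is to measure only the displaced parity $\Pi$ [19]. Because $W^\dagger W'=0$, the product $\sigma_\phi\otimes\Pi$ has the statistics of $\sigma_\phi$ in $\rho_q$, to first order in $\lambda-\lambda_0$. It therefore yields $Q-4\eta\bar n$.

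Now consider any sequence of runs, each using a fresh qubit and one coherent pulse. The amplitudes and settings may be random or depend on earlier results. The FI adds over runs conditioned on the past, so its largest value per photon is $\sup_{\bar n}Q/\bar n$. Setting $y=2\Gamma\bar n$, we arrive at the exact optimum of the post-selection scheme,

$$\boxed{\;\mathcal F_{\rm ps}=4\eta+\frac1{2\Gamma}\,\sup_{y>0}\left[\omega^2\,ye^{-y}+\Gamma'^2\,\frac{y}{e^y-1}\right].\;}\tag{7}$$

In particular, mixing coherent states cannot improve the FI per photon once the intensity is optimized.

## III. Comparison between the WVA and Optimal Measurements

We now allow any finite sequence of pulses, each of which interacts with a qubit and undergoes the loss in Eq. (1). Between pulses, arbitrary $\lambda$-independent operations may act on the qubits, ancillas and transmitted light. This includes entanglement, feedback and error correction.

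Let $N$ be the mean total number of photons launched. We call the light *classical* if each pulse is a coherent state, whose recorded amplitude may be random or chosen adaptively.

Purify all operations, and suppose that each pulse can be described by an isometry $V$ which obeys, at the working point,

$$V^\dagger V'=0,\qquad V'^\dagger V'=\tfrac14 f\,\hat n .\tag{8}$$

For classical light, $\hat n$ here stands for the recorded value of $|\alpha|^2$. The derivative of the final state is a sum of vectors $|D_i\rangle$, in which the $i$th isometry is replaced by $V'$. For $i<j$, the product $\langle D_i|D_j\rangle$ contains $V^\dagger V'$ for pulse $j$ and vanishes. As in Ref. [14], the FI then satisfies

$$F\le4\sum_i\langle D_i|D_i\rangle=fN .\tag{9}$$

It remains to construct the best isometries and to attain the resulting bounds.

### A. Bound for classical light

The channel depends on the two states of the lost light only through their overlap $e^{\bar n(G-\ell)}$. We may therefore replace them by single-mode coherent states, writing

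$$V|s\rangle=|s\rangle\,|\sqrt\eta\,\alpha e^{is\lambda}\rangle\;e^{is\xi}\,|s\beta+id\rangle ,$$

with real functions $\beta,d,\xi$ of $\lambda$. The overlap is $e^{-2\beta^2+2i\xi-2i\beta d}$. It has the required value for any $d$ if

$$\beta^2=\tfrac12\bar n\Gamma,\qquad \xi=\tfrac12\bar n\,{\rm Im}\,G+\beta d .$$

Choose $d(\lambda_0)=0$. Then $V^\dagger V'$ is diagonal in $s$, with entries

$$is\left(\eta\bar n+\xi'+\beta d'\right)=is\left(\tfrac12\bar n\omega+2\beta d'\right).$$

These vanish for $d'=-\bar n\omega/4\beta$. Since $\beta'=\bar n\Gamma'/4\beta$, we get

$$V'^\dagger V'=\eta\bar n+\beta'^2+d'^2=\eta\bar n+\bar n\,\frac{\omega^2+\Gamma'^2}{8\Gamma}.$$

By Eq. (9), every strategy using classical light obeys $F\le N\mathcal F_{\rm cl}$, with

$$\boxed{\;\mathcal F_{\rm cl}=4\eta+\frac{\omega^2+\Gamma'^2}{2\Gamma}.\;}\tag{10}$$

For detector loss alone, this simplifies to $\mathcal F_{\rm cl}=1/[(1-\eta)\sin^2\lambda]$.

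### B. Bound for arbitrary light

Here we assume $0<|G|<\ell$. An input $|s\rangle|n\rangle$ is mapped to $|s\rangle$ together with $n$ photons in the mode $u_s$. Equation (8) therefore holds with $f=4\|u_s'\|^2$, provided $\langle u_s|u_s'\rangle=0$ and the norm is the same for both $s$.

We may replace $\chi_\pm$ by any two vectors with the same Gram matrix, since this changes only the lost modes by an isometry. Let $p_s$ be the component of $\chi_{-s}$ orthogonal to $\chi_s$, so that $P\equiv\|p_s\|^2=\ell-|G|^2/\ell$. With $h=G'+2i\eta G/\ell$, we choose the derivatives

$$\chi_+'=-\frac{i\eta}{\ell}\chi_++\frac{h}{2P}\,p_+,\qquad \chi_-'=\frac{i\eta}{\ell}\chi_-+\frac{h^*}{2P}\,p_- .$$

They preserve both norms and give $\langle\chi_-|\chi_+\rangle'=h-2i\eta G/\ell=G'$, as required.

This choice is realized by an actual family of vectors. Let $E(\lambda)$ be the positive square root of the Gram matrix, whose columns represent $\chi_\pm$ in $\mathbb C^2$. Let $E_*'$ have the chosen derivatives as its columns. Both $E'$ and $E_*'$ reproduce the derivative of $E^\dagger E$, so $K=(E_*'-E')E^{-1}$ is anti-Hermitian. The family $e^{(\lambda-\lambda_0)K}E(\lambda)$ has the correct Gram matrix and the chosen derivative.

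We now have $\langle u_s|u_s'\rangle=is\eta-is\eta=0$ and $\|u_s'\|^2=\eta+\eta^2/\ell+|h|^2/4P$. Hence every strategy obeys $F\le N\mathcal F_{\rm q}$, with

$$\boxed{\;\mathcal F_{\rm q}=\frac{4\eta}{\ell}+\frac{|\ell G'+2i\eta G|^2}{\ell\,(\ell^2-|G|^2)}.\;}\tag{11}$$

In the conventional measurement the qubit stays in one basis state, and the terms containing $p_s$ can be omitted. One recovers the known limit $4\eta/\ell$ for arbitrary light [13,14]. Coherent states then give $4\eta$.

### C. Photon counting with spin-squeezed qubits

Both bounds are tight. Take $M$ qubits, send one pulse to each, and count the transmitted photons. A count $k$ occurs with a probability $q_k$ that is independent of $\lambda$ and of the qubit state. It multiplies the qubit coherence by $v_ke^{i\vartheta_k}$. We rotate the qubit to undo $\vartheta_k(\lambda_0)$, and write $X=\sigma_{\phi=0}$ and $Y=\sigma_{\phi=\pi/2}$.

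Prepare the qubits in a symmetric state such that, as $M\to\infty$,

$$\langle X_i\rangle\to1,\qquad\langle Y_i\rangle=0,\qquad{\rm Var}\sum_iX_i=o(M),\qquad{\rm Var}\sum_iY_i=o(M).$$

Such states exist. On the symmetric states with a bounded number of flips from $X=+1$, the operator $\sum_iY_i/\sqrt M$ tends to an oscillator quadrature. A truncated squeezed vacuum has only even flip numbers and makes this quadrature's variance arbitrarily small, while ${\rm Var}\sum_iX_i$ stays bounded. One then increases the truncation and squeezing slowly with $M$.

We measure $O=\sum_io_i$, where $o=a_kY+b_k(X-v_k)$. The real weights $a_k,b_k$ and the offset $v_k$ are fixed at the working point. Let an overline denote averaging with $q_k$. Referred back to the input, $o$ becomes $\tilde o=\overline{av}\,Y+\overline{bv}\,(X-1)$. The channels act independently, so

$${\rm Var}\,O=M\big(\langle o^2\rangle-\langle\tilde o^2\rangle\big)+{\rm Var}\sum_i\tilde o_i .$$

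The last term is $o(M)$. Consequently,

$$\frac{\langle O\rangle'}M\to\overline{av\vartheta'+bv'},\qquad \frac{{\rm Var}\,O}M\to\overline{a^2}-(\overline{av})^2+\overline{b^2(1-v^2)} .$$

We use $F\ge\langle O\rangle'^2/{\rm Var}\,O$ and maximize this ratio over the weights. The attainable FI per qubit is at least

$$R=\overline{v^2\vartheta'^2}+\frac{\big(\overline{v^2\vartheta'}\big)^2}{1-\overline{v^2}}+\overline{\left(\frac{v'^2}{1-v^2}\right)} .\tag{12}$$

Outcomes with $v_k\equiv1$ are assigned $b_k=0$ and omitted from the last term.

For coherent pulses, $k$ is Poisson distributed with mean $\eta\bar n$, and

$$v_k=v=e^{-\bar n\Gamma},\qquad\vartheta_k=2\lambda k+\bar n\,{\rm Im}\,G .\tag{13}$$

Equation (12) gives $R/\bar n=4\eta v^2+\bar nv^2(\omega^2+\Gamma'^2)/(1-v^2)$. This tends to $\mathcal F_{\rm cl}$ as $\bar n\to0$.

For single-photon pulses, the coherence factor is $e^{2i\lambda}$ with probability $\eta$, and $G/\ell\equiv ve^{i\vartheta}$ with probability $\ell$. Equation (12) gives

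$$R=4\eta+\ell v^2\vartheta'^2+\frac{(2\eta+\ell v^2\vartheta')^2+\ell^2v'^2}{\ell(1-v^2)}=\frac{4\eta}\ell+\frac{v^2(2\eta+\ell\vartheta')^2+\ell^2v'^2}{\ell(1-v^2)},$$

which is $\mathcal F_{\rm q}$. Thus Eqs. (10) and (11) are the exact suprema of $F/N$ in their respective classes.

### D. Weak-coupling results

Taking $y=1$ in Eq. (7) shows that $\mathcal F_{\rm cl}/e\le\mathcal F_{\rm ps}\le\mathcal F_{\rm cl}$ at every coupling considered. The factor $e$ is the one familiar from Ramsey spectroscopy [16,17].

For small $\lambda$, define $m_j=\int\tau^j\nu(d\tau)$ and $\tilde m_2=m_2-m_1^2/\ell$. Then $\Gamma\simeq2m_2\lambda^2$, $\omega\simeq2(\eta+m_1)$ and $\ell^2-|G|^2\simeq4\ell\tilde m_2\lambda^2$. Up to terms bounded as $\lambda\to0$,

$$\mathcal F_{\rm ps}\simeq\frac{(\eta+m_1)^2}{e\,m_2\lambda^2},\qquad \mathcal F_{\rm cl}\simeq\frac{(\eta+m_1)^2}{m_2\lambda^2},\qquad \mathcal F_{\rm q}\simeq\frac{(\eta+m_1)^2}{\tilde m_2\lambda^2}.\tag{14}$$

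The first value is reached with $\bar n=1/(4m_2\lambda^2)$ and the displaced-parity readout.

The post-selection scheme therefore exceeds even the nonclassical conventional limit $4\eta/\ell$ by an unbounded factor. For a cavity with $\kappa\ll1$, this factor is approximately $3/(4e\lambda^2)$, or about $2.8\times10^3$ at $\lambda=10^{-2}$.

In contrast, the further gain from nonclassical light is $m_2/\tilde m_2$. Suppose that $\nu$ has a nonincreasing density, as for cavity decay, possibly with additional input loss. Then $\nu/\ell$ is a mixture of uniform distributions on intervals $[0,T]$, and

$$(m_1/\ell)^2=\tfrac14\langle T\rangle^2\le\tfrac14\langle T^2\rangle=\tfrac34\,m_2/\ell .$$

Hence $\tilde m_2\ge m_2/4$, and

$$\lim_{\lambda\to0}\frac{\mathcal F_{\rm q}}{\mathcal F_{\rm ps}}=e\,\frac{m_2}{\tilde m_2}\le4e .\tag{15}$$

The value $4e$ is approached as $\kappa\to0$. The condition on $\nu$ matters: with detector loss alone, a Fock state undergoes no dephasing of the qubit, because every photon imparts the same known function of $\lambda$ as its phase.

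The $1/\lambda^2$ gain also holds for the figure of merit of Ref. [7]. This is $p_aF_a$, the acceptance probability times the FI of the accepted meter. Take $\bar n=1/(4m_2\lambda^2)$ and $\phi=\vartheta-\pi/2$ at the working point. Write $C=v\cos(\vartheta-\phi)$ and $w=e^{-2\eta\bar n\sin^2\lambda}$. Then $\langle\sigma_\phi\rangle=wC$, $\langle\Pi\rangle=w$ and $\langle\sigma_\phi\Pi\rangle=C$. The slopes of these three means are $wC'$, $0$ and $C'$, up to corrections $O(\lambda)\,C'$.

Thus $p_a=1/2$, and the accepted parity has mean $w$ and slope $(1-w^2)C'$ to leading order. It follows that

$$p_aF_a/\bar n\simeq\tfrac12\big(1-e^{-\eta/m_2}\big)\mathcal F_{\rm ps}.$$

## IV. Mixed Coherent States and the Heisenberg Limit

We now drop the working point and assume only $|\lambda|\le\Lambda$. Let $1/N\le\Lambda\le1/4$ and $1/2\le\eta\le1$, which includes the lossless case. Define $\Delta$ as the smallest worst-case root-mean-square error over all classical-light strategies of Sec. III. The mean photon number, including rejected runs, must be at most $N$ for every $\lambda$ in the window.

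We shall show that, with universal constants $c_1,c_2>0$,

$$\boxed{\;c_1\left(\frac1N+\Lambda\sqrt{\frac{m_2}N}\right)\le\Delta\le c_2\left(\frac1N+\Lambda\sqrt{\frac{m_2}N}\right).\;}\tag{16}$$

The lower bound also holds for arbitrary light, with $m_2$ replaced by $\tilde m_2$. The upper bound needs only mixed coherent states, post-selection and photon counting.

For the lower bound, take two couplings separated by $\delta$. Let $\mathcal B$ be the Bhattacharyya overlap of their outcome distributions. Any test between them has mean error probability at least $\mathcal B^2/4$, and a wrong decision costs at least $\delta/2$. Hence

$$\Delta\ge\delta\mathcal B/4 .\tag{17}$$

For one pulse described by Eq. (1), $V_\lambda^\dagger V_{\lambda+\delta}=\langle u_s(\lambda)|u_s(\lambda+\delta)\rangle^{\hat n}$. On $n$ photons this differs from unity by at most $n\delta$. By the Cauchy–Schwarz inequality, each pulse changes the overlap of the two purified states by at most $\delta(\langle\hat n\rangle_\lambda\langle\hat n\rangle_{\lambda+\delta})^{1/2}$. Summing gives $\mathcal B\ge1-N\delta$, and $\delta=1/2N$ yields $\Delta\ge1/16N$. This is the usual exclusion of super-Heisenberg precision [20].

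Next let $\lambda\in[\Lambda/2,\Lambda]$. We have $\omega^2+\Gamma'^2=|2i\eta+G'|^2\le4$ and $\Gamma\ge1.95\,m_2\lambda^2$. Equation (10) then gives $\mathcal F_{\rm cl}\le5/(m_2\Lambda^2)$. We use the statistical-distance inequality $\arccos\mathcal B\le\frac12\int\sqrt F\,d\lambda$ [21] with $\delta=\frac\Lambda2\sqrt{m_2/N}$. This gives $\mathcal B\ge\cos(\sqrt5/4)>0.8$, and so

$$\Delta\ge\tfrac1{10}\Lambda\sqrt{m_2/N}.$$

For arbitrary light, $|\ell G'+2i\eta G|\le2\ell$ and $\ell^2-|G|^2\ge3.9\,\ell\tilde m_2\lambda^2$. These give $\mathcal F_{\rm q}\le5/(\tilde m_2\Lambda^2)$, and the same argument applies.

For the upper bound, prepare each qubit in $(|g\rangle+|e\rangle)/\sqrt2$. Post-select on $|\psi_f\rangle$ with $\phi$ drawn uniformly from $\{0,2\pi/3,4\pi/3\}$, and record the count $k$ in accepted runs. Given $k$, the acceptance probability is $[1+v\cos(\vartheta_k-\phi)]/2$, with $v$ and $\vartheta_k$ from Eq. (13). For $M$ runs at intensity $\bar n$ and a trial value $t$, define

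$$Z(t)=\frac4M\sum_{\rm accepted}e^{i(\phi-2tk)} .$$

Its mean is

$$z_\lambda(t)=\exp\!\big[\eta\bar n(e^{2i(\lambda-t)}-1)+\bar n(G(\lambda)-\ell)\big].$$

Its variance is at most $8/M$. Hoeffding's inequality for the real and imaginary parts gives

$$\Pr\big(|Z-z_\lambda|>u\big)\le4e^{-Mu^2/64}.\tag{18}$$

Suppose that $\bar nm_2\Lambda^2\le1/8$ and $|t|\le\Lambda$. Consider the interval

$$I=\{x:\ |x|\le\Lambda,\ |x-t|\le r\},\qquad r=1/4\bar n .$$

On $I$ we have $|z_x(t)|\ge e^{-2\bar n(x-t)^2-2\bar nm_2\Lambda^2}\ge e^{-1/2}$. The phase of $z_x(t)$ increases with $x$ at a rate between $\bar n\cos1$ and $2\bar n$, so it varies by at most one radian on $I$. For $x,\tilde x\in I$ it follows that

$$|z_x-z_{\tilde x}|\ge e^{-1/2}\sin1\,\cos1\;\bar n|x-\tilde x|\ge\tfrac14\bar n|x-\tilde x| .$$

Let $t_{\rm new}$ minimize $|Z(t)-z_x(t)|$ over $x\in I$. If $\lambda\in I$, then

$$|t_{\rm new}-\lambda|\le8\,|Z-z_\lambda|/\bar n .\tag{19}$$

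We now use a mixture with recorded intensities $\bar n_j=2^{-j}\bar n_0$, $j=0,\dots,J$. Level $j$ receives $M_j=(j+1)M_0$ runs, where

$$\bar n_0=\min\left\{2^{-22}N,\ \frac1{8m_2\Lambda^2}\right\},\qquad M_0=\left\lfloor\frac N{4\bar n_0}\right\rfloor\ge2^{20}.$$

Here $J$ is the first index with $r_J\equiv1/4\bar n_J\ge\Lambda$. The total photon number is at most $4M_0\bar n_0\le N$.

Starting from $t=0$, we apply the above update at levels $J,J-1,\dots,0$. This recursion is only data processing, and no setting depends on earlier results.

Say that level $j\ge1$ fails if its input is within $r_j$ of $\lambda$ but its output is not within $r_{j-1}$. By Eq. (19), this requires $|Z-z_\lambda|>1/64$. Different levels use independent runs, so Eq. (18) bounds its probability by $4e^{-(j+1)a}$, where $a=2^{-18}M_0\ge4$.

If the first failure occurs at level $j$, the final error is at most $r_j+\sum_{i\le j}r_i\le3r_j$. If no level fails, Eq. (19) and the variance of $Z$ control the last step. Therefore

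$$\Delta^2\le\frac{512}{M_0\bar n_0^2}+\sum_{j\ge1}36\,r_j^2e^{-(j+1)a}\le\frac{512}{M_0\bar n_0^2}+\frac{e^{-a}}{\bar n_0^2}\le\frac{2^{22}}{N\bar n_0}.$$

Substituting $\bar n_0$ completes the proof of Eq. (16).

Heisenberg scaling thus holds precisely for $N\lesssim1/(m_2\Lambda^2)$. Beyond this crossover the error falls as $N^{-1/2}$, with the small prefactor $\Lambda\sqrt{m_2}$.

Finally, a single intensity cannot replace the mixture. Consider $M$ identical lossless runs with $M\bar n\le N$ and $\Lambda\ge4/\sqrt N$, followed by any joint measurement. For couplings separated by $\delta$, the overlap per run has modulus at least $|\cos(\bar n\sin\delta)|\,e^{-\bar n\sin^2\delta}$.

If $\bar n\ge\sqrt N$, choose $\sin\delta$ to be the least multiple of $\pi/\bar n$ not below $N^{-1/2}$. Then $\mathcal B\ge e^{-(1+\pi)^2}$, and Eq. (17) forces an error of order at least $N^{-1/2}$. If $\bar n<\sqrt N$, then $F\le4N(\bar n+1)\le8N^{3/2}$. Taking $\delta=N^{-3/4}/2$ in the statistical-distance inequality forces an error of order at least $N^{-3/4}$.

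The exponent $3/4$ also arises in interferometry with two probe sizes [22]. The advantage of mixtures noted in Ref. [7] is therefore, in the lossless case, a separation in the exponent of the actual error.

## V. Summary and Discussion

We have determined the precision of dispersive-coupling measurements with a lossy optical meter. The main results are as follows.

*(i)* Equations (7), (10) and (11) give the exact optimal FI per photon for the post-selection scheme, for classical light, and for arbitrary light.

*(ii)* At weak coupling, a coherent state with post-selection beats every conventional measurement by a factor of order $1/\lambda^2$. For cavity decay it is within a factor $4e$ of the ultimate limit.

*(iii)* A mixture of coherent states attains the optimal worst-case error, of order $1/N+\Lambda\sqrt{m_2/N}$. Without loss, identical pure coherent states cannot improve on $N^{-3/4}$ for a fixed window.

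The gain comes from the qubit coherence, which accumulates a phase proportional to the photon number. Post-selection reads this coherence without losing information, as Eq. (6) shows, and so there is no conflict with Refs. [2,3]. Our bounds assume a known loss profile and no control during a pulse, and attaining them assumes no other qubit decoherence. The constants in Eq. (16) have not been optimized, and the exact form of the crossover remains open.
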